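# Finite groups of automorphisms of the absolute Galois group of a p-adic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a finite extension of $\mathbb Q_p$, with absolute Galois group $G$. We show that every finite group of order prime to $p$ embeds in $\operatorname{Aut}(G)$. Hence $\operatorname{Out}(G)$ has non-quasi-geometric finite subgroups for every $k$. We also show that a finite $p$-subgroup of $\operatorname{Out}(G)$ has order at most $[k:\mathbb Q_p]$. For odd $p$, we determine exactly which finite groups embed in $\operatorname{Aut}(G)$.

## 1. Introduction

Let $k/\mathbb Q_p$ be an extension of finite degree $d$, and let $G=G_k$. Following Hoshi [Ho], a finite subgroup of $\operatorname{Out}(G)$ is *quasi-geometric* if its preimage in $\operatorname{Aut}(G)$ is isomorphic to the absolute Galois group of a mixed-characteristic local field.

### Previous results

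Suppose that $p$ is odd and $d\ge3$, and put $g=\lfloor (d-1)/2\rfloor$. Nishio [N1] proved that every subgroup of $(\mathbb Z/2)^g\rtimes\mathfrak S_g$ of order prime to $p$ embeds in $\operatorname{Aut}(G)$, and deduced that $\operatorname{Out}(G)$ has a non-quasi-geometric finite subgroup.

To my knowledge this is the strongest previous result on the question. It gives finitely many groups for each $k$. It does not cover $p=2$ or $d\le2$, and it says nothing about elements of order $p$. (For $p=2$ and $\mu_4\subset k$, outer automorphisms of infinite order are constructed in [N2].)

### New results

**Theorem A.** *For every $p$ and every $k$, every second countable profinite group of order prime to $p$ embeds in $\operatorname{Aut}(G)$ as a subgroup that injects into $\operatorname{Out}(G)$.*

**Theorem B.** *For every $p$ and every $k$, a finite $p$-subgroup of $\operatorname{Out}(G)$ has order at most $d$.*

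The bound is attained by $\operatorname{Gal}(k/\mathbb Q_p)$ when $k/\mathbb Q_p$ is Galois of $p$-power degree.

For odd $p$, let $A_n=\mathbb Z/p^n\rtimes\mu_{p-1}$, where $\mu_{p-1}\subset\mathbb Z_p^\times$ acts by multiplication. Put $\varepsilon=2$ if $\mu_p\subset k$, and $\varepsilon=1$ otherwise. Write $O_{p'}(H)$ for the largest normal subgroup of $H$ of order prime to $p$.

**Theorem C.** *Let $p$ be odd, and let $H$ be a finite group whose Sylow $p$-subgroups have order $p^n>1$. Then $H$ embeds in $\operatorname{Aut}(G)$ if and only if both of the following hold.*

1. *$H/O_{p'}(H)$ embeds in $A_n$.*
2. *There are integers $a\ge1$ and $0\le j_1,\dots,j_r<n$, with at least $\varepsilon$ of the $j_i$ equal to $0$, such that*
$$d=ap^n+\sum_{i=1}^r(p^n-p^{j_i}).\tag{RH}$$

For odd $p$, Theorems A and C together list all finite subgroups of $\operatorname{Aut}(G)$ up to isomorphism.

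**Corollary D.**

1. *For every $k$, every nontrivial finite group of order prime to $p$ is isomorphic to a non-quasi-geometric subgroup of $\operatorname{Out}(G)$. For odd $p$, so is every group satisfying the conditions of Theorem C.*
2. *If $d<p$, the finite groups that embed in $\operatorname{Out}(G)$ are exactly those of order prime to $p$. This includes $k=\mathbb Q_p$ for every $p$.*
3. *For odd $p$, the group $G$ has an automorphism of order $p$ if and only if $d=ap+r(p-1)$ with $a\ge1$ and $r\ge\varepsilon$.*

*Proof.* For (1) we argue as in [N1]. Absolute Galois groups of mixed-characteristic local fields are torsion-free. So a nontrivial finite subgroup of $\operatorname{Aut}(G)$ injects into $\operatorname{Out}(G)$, and its image is not quasi-geometric. Parts (2) and (3) are immediate from the theorems. ∎

I do not classify the finite subgroups of $\operatorname{Out}(G)$ when $d\ge p$, or the even-order subgroups of $\operatorname{Aut}(G)$ when $p=2$ and $d>1$.

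### Methods and credit

We treat $G$ as a surface group and use no presentation of it. Tracking a fundamental class through finite quotients is an idea from topology; compare [SW]. The last step in the proof of Theorem A, a pro-$p$ kernel followed by Schur–Zassenhaus, follows [N1]. Section 4 is a form of Smith theory. Proposition 5.2 is a variant of the characterization of $G$ by Demuškin formations, due to Koch, Jannsen and Wingberg [K, JW, W]. Section 6 imitates the construction of a 2-orbifold, using duality pairs as in [Wi].

## 2. Preliminaries

Homomorphisms are continuous. Modules are discrete and $p$-primary unless stated otherwise. We write $\dim$ for $\dim_{\mathbb F_p}$ and $h^j$ for $\dim H^j$. For a simple module $W$, let $F_W$ be its finite field of endomorphisms. Put $\mu=\mu_{p^\infty}$ and $W^*=\operatorname{Hom}(W,\mu)$.

We use the following standard facts; see [NSW, Ch. VII] and [Ho].

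- $G$ is topologically finitely generated, centre-free and torsion-free, and $\operatorname{cd}_pG=2$. A closed subgroup of index divisible by $p^\infty$ has $\operatorname{cd}_p\le1$.
- For finite $W$, cup product and $\operatorname{inv}\colon H^2(G,\mu)\cong\mathbb Q_p/\mathbb Z_p$ put $H^j(G,W)$ and $H^{2-j}(G,W^*)$ in perfect duality. If $pW=0$, then $h^1(G,W)=d\dim W+h^0(W)+h^0(W^*)$.
- The wild inertia group $P$ is pro-$p$ and characteristic. The quotient $\Gamma=G/P$ is centre-free, with profinite presentation $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle$, where $q$ is the order of the residue field.
- Every automorphism of $G$ preserves the cyclotomic character $\chi\colon G\to\mathbb Z_p^\times$ and the unramified homomorphism $G\to\hat{\mathbb Z}$.

### 2.1. Groups over B

Let $B$ be the image of $G$ in $\Gamma\times\mathbb Z_p^\times$. It has a normal pro-$p'$ subgroup $\Delta$ such that $B/\Delta$ is an abelian pro-$p$ group. For odd $p$ we have $B/\Delta\cong\mathbb Z_p^2$, because $\chi$ is infinitely ramified.

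**Lemma 2.1.** *If $W$ is a nontrivial simple $B$-module, then $H^j(B,W)=0$ for all $j$. If $p$ is odd, then $H^2(B,\mu)=0$.*

*Proof.* The first assertion holds because $W^\Delta=0$. For odd $p$, the group $H^2(B,\mu)=H^2(\mathbb Z_p^2,\mu^\Delta)$ is the group of coinvariants of $\mu^\Delta$. This module is either $0$ or $\mu$ with a nontrivial action, so its coinvariants vanish. ∎

A *group over $B$* is a second countable profinite group $X$ with a surjection $X\to B$ whose kernel is pro-$p$. Its simple modules are those of $B$. Morphisms are required to commute with the maps to $B$. Every surjective morphism is the limit of a tower of extensions whose kernels are simple modules.

A *trace* on $X$ is a homomorphism $H^2(X,\mu)\to\mathbb Q_p/\mathbb Z_p$. A morphism is *tight* if it induces isomorphisms on $H^1(-,W)$ for all simple $W$.

**Lemma 2.2.** *A tight morphism $f\colon X'\to X$ is surjective, and no proper closed subgroup of $X'$ maps onto $X$.*

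*Proof.* We show that a morphism inducing injections on all $H^1(-,W)$, with $W$ simple, is surjective. Write $X=\varprojlim X_j$, where $X_0=B$ and $M_j=\ker(X_{j+1}\to X_j)$ is simple. Suppose the morphism is onto $X_j$ but not onto $X_{j+1}$. Then its image is a complement to $M_j$. The resulting projection $X_{j+1}\to M_j$ is a cocycle with nonzero class, and its pullback is zero. This is a contradiction.

If a closed subgroup $Y\subset X'$ maps onto $X$, the same criterion applies to the inclusion $Y\to X'$. ∎

Suppose that $H^1(X,W)$ is finite for every simple $W$. For each such $W$, choose cocycles representing an $F_W$-basis of $H^1(X,W)/H^1(B,W)$, of size $n_W$ say. Together they define a tight morphism
$$X\longrightarrow Q=\Big(\prod_W W^{n_W}\Big)\rtimes B.\tag{2.1}$$
Here we use $H^1(V\rtimes B,W)=H^1(B,W)\oplus\operatorname{Hom}_B(V,W)$.

### 2.2. Extensions by μ

Let $X$ be a profinite group acting on $\mu$, and let $X'\to X$ be a surjection whose kernel $V$ is a finite elementary abelian $p$-group. A class $x\in H^2(X',\mu)$ defines an extension $Y$ of $X'$ by $\mu$. The preimage $\tilde V$ of $V$ in $Y$ has an equivariant alternating commutator form $b_x\colon V\times V\to\mu$.

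If $b_x=0$, then $0\to\mu\to\tilde V\to V\to0$ is a sequence of $X$-modules. It splits as a sequence of groups, because $\mu$ is divisible, so it has a class
$$\rho(x)\in H^1(X,\operatorname{Hom}(V,\mu)).$$
By the Hochschild–Serre sequence, $\rho$ is additive, and $\rho(x)=0$ if and only if $x$ is inflated from $X$.

If $X'=V\rtimes X$, let $v\in H^1(X',V)$ be the class of the projection to $V$. Then $\rho(y\cup v)=\pm y$ for $y\in H^1(X,\operatorname{Hom}(V,\mu))$. For an equivariant bilinear form $\beta\colon V\times V\to\mu$, the class $\beta_*(v\cup v)$ has commutator form $\pm(\beta-\beta^{\mathsf T})$.

**Lemma 2.3.** *Let $X$ be a group over $B$ and let $X'=V\rtimes X$, where $V$ is a countable product of simple modules. Suppose that $p$ is odd, or that no factor $W$ of $V$ is isomorphic to $W^*$. Then $H^2(X',\mu)$ is generated by $H^2(X,\mu)$ and the products $H^1(X',W^*)\cup H^1(X',W)$, where $W$ runs over the factors of $V$.*

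*Proof.* By passing to the limit we may assume that $V$ is finite. Every equivariant alternating form $b$ on $V$ equals $\beta-\beta^{\mathsf T}$ for an equivariant $\beta$. For odd $p$, take $\beta=b/2$. In the other case $b$ vanishes on each simple factor, and we take its block upper triangular part.

After subtracting a product with $v$ from a given class $x$, we may therefore assume $b_x=0$. After subtracting another, we may assume $\rho(x)=0$. Finally, decompose $v$ into its components. ∎

### 2.3. Relative cohomology

Given finitely many homomorphisms $\iota_i\colon D_i\to X$, let $H^*_c(X,M)$ be the cohomology of the complex
$$C^j(X,M)\oplus\bigoplus_iC^{j-1}(D_i,M),\qquad \delta(f,(g_i))=(\delta f,(\iota_i^*f-\delta g_i)).$$
There is an exact sequence
$$\cdots\to\bigoplus_iH^{j-1}(D_i,M)\xrightarrow{\sum\partial_i}H^j_c(X,M)\xrightarrow{y\mapsto\bar y}H^j(X,M)\to\bigoplus_iH^j(D_i,M)\to\cdots.$$
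The formula $(f,(g_i))\cup h=(f\cup h,(g_i\cup\iota_i^*h))$ defines the usual relative cup product. It satisfies $\partial_i(g)\cup h=\partial_i(g\cup\iota_i^*h)$. For relative classes $y,y'$ of degree one, $y\cup\bar y'=-y'\cup\bar y$.

The group $H^2_c(X,M)$ classifies extensions of $X$ by $M$ equipped with lifts of the $\iota_i$, each lift being taken up to $M$-conjugacy.

## 3. A lifting theorem and the proof of Theorem A

In this section $p$ is arbitrary.

**Proposition 3.1.** *Let $\pi\colon X'\to X$ be tight, let $t$ be a trace on $X'$, and let $f\colon G\to X$ be a surjective morphism with $\operatorname{inv}\circ f^*=t\circ\pi^*$. Then there is a surjection $f'\colon G\to X'$ with $\pi f'=f$ and $\operatorname{inv}\circ f'^*=t$.*

*Proof.* Write $\pi$ as the limit of a tower with simple kernels, and give each stage the trace induced by $t$. Cohomology commutes with this limit, so it suffices to treat one step. By Lemma 2.2, we may thus assume that $\pi$ is a nonsplit extension with simple kernel $M$. Let $\alpha\in H^2(X,M)$ be its class.

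*A lift exists.* For $\varphi\in\operatorname{Hom}_G(M,\mu)$ we have
$$\operatorname{inv}(\varphi_*f^*\alpha)=t(\varphi_*\pi^*\alpha)=0.$$
By duality $f^*\alpha=0$, so $f$ has a lift $f_0\colon G\to X'$. Every lift is surjective, because the extension is nonsplit and $M$ is simple.

*Every $x\in H^2(X',\mu)$ has $b_x=0$.* Otherwise $b_x$ is nondegenerate, since $M$ is simple. In particular $\dim M\geq2$, so $M$ is a nontrivial module. Let $R=\ker(X'\to B)$. This group acts on $\tilde M$ by conjugation, and it acts trivially on $\mu$ and on $M$. The action is therefore given by a homomorphism $R\to\operatorname{Hom}(M,\mu)$, whose restriction to $M$ is the isomorphism defined by $b_x$.

The kernel $R_0$ of this homomorphism is normal in $X'$, and $R=M\times R_0$. The extension $X'/R_0$ of $B$ by $M$ splits by Lemma 2.1. The preimage of a complement is a complement to $M$ in $X'$, which is a contradiction.

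*Correcting the trace.* The map $\rho$ is thus defined on all of $H^2(X',\mu)$, and $t-\operatorname{inv}\circ f_0^*$ vanishes on its kernel. Since $f^*$ is injective on $H^1(X,M^*)$, duality gives a cocycle $c\colon G\to M$ such that
$$t(x)-\operatorname{inv}(f_0^*x)=\operatorname{inv}(f^*\rho(x)\cup c)\quad\text{for all }x.$$
The map $f_c(g)=c(g)f_0(g)$ is another lift of $f$.

Given $x$, with extension $Y$, choose continuous set-theoretic lifts $\tilde f\colon G\to Y$ of $f_0$ and $\tilde c\colon G\to\tilde M$ of $c$. The factor sets of $\tilde c\tilde f$ and $\tilde f$ differ by the coboundary of $\tilde c$. Hence
$$f_c^*x-f_0^*x=\pm f^*\rho(x)\cup c,$$
with a sign independent of $x$. One of $f_c$ and $f_{-c}$ is the required lift. ∎

**Lemma 3.2.** *For each $m\ge2$ there is a simple $\Gamma$-module $W_m\not\cong W_m^*$ of dimension $m$ over $F_m:=F_{W_m}$.*

*Proof.* Choose $\eta\in\overline{\mathbb F}_p^\times$ of order $q^m-1$ and a generator $\zeta$ of $\mathbb F_{p^3}^\times$. On a basis $(e_i)_{i\in\mathbb Z/m}$, put $\tau e_i=\eta^{q^i}e_i$ and $\sigma e_i=c_ie_{i-1}$, with the scalars $c_i$ chosen so that $\det\sigma=\zeta$. This is a representation of $\Gamma$ over $\overline{\mathbb F}_p$. It is irreducible, since $\tau$ has distinct eigenvalues and $\sigma$ permutes the eigenlines transitively. Let $W_m$ be the corresponding simple $\mathbb F_p[\Gamma]$-module.

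Over $\overline{\mathbb F}_p$, the module $W_m$ is the sum of the Frobenius conjugates of this representation. If $W_m\cong W_m^*$, comparing determinants of $\sigma$ gives $\zeta^{p^j+1}\in\mathbb F_p^\times$ for some $j\in\{0,1,2\}$. Then $p^2+p+1$ divides $p^j+1$, which is impossible. ∎

**Proof of Theorem A.** Take a tight morphism $f\colon G\to Q$ as in (2.1), and give $Q$ the trace $t=\operatorname{inv}\circ f^*$. The modules $W_m$ and $W_m^*$, for $m\ge2$, are pairwise nonisomorphic. By the Euler characteristic formula,
$$Q=V\rtimes Q_0,\qquad V=\prod_{m\ge2}\big(W_m^{dm}\times(W_m^*)^{dm}\big),$$
where $Q_0$ is formed from $B$ and the remaining factors.

The group $\operatorname{Aut}_B(W_m^{dm})=\mathrm{GL}_{dm}(F_m)$ induces all $F_m$-linear automorphisms of $H^1(Q,W_m)$, and likewise for $W_m^*$. These two cohomology groups are dual under $t$. Let
$$L=\prod_{m\ge2}\mathrm{GL}_{dm}(F_m)$$
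act trivially on $Q_0$, naturally on each $W_m^{dm}$, and contragrediently on each $(W_m^*)^{dm}$, so that the pairings are preserved. This embeds $L$ as a closed subgroup of $\operatorname{Aut}(Q)$. By Lemma 2.3, $L$ preserves $t$.

For $\gamma\in L$, apply Proposition 3.1 to the tight morphism $f$, the trace $\operatorname{inv}$, and the surjection $\gamma f$. We obtain a surjection $\tilde\gamma\colon G\to G$ with $f\tilde\gamma=\gamma f$. It is an automorphism, since finitely generated profinite groups are Hopfian. So the closed subgroup $\tilde L\subset\operatorname{Aut}(G)$ of all lifts of elements of $L$ surjects onto $L$.

The kernel of $\tilde L\to L$ is pro-$p$, by P. Hall's argument. Let $U\subset G$ be open and characteristic, and fix a generating tuple of $G/U$. The number of tuples congruent to it modulo the image of $\ker f$ is a power of $p$. By Lemma 2.2 they all generate $G/U$. So the image of the kernel in $\operatorname{Aut}(G/U)$ permutes them freely, and is a $p$-group.

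A second countable pro-$p'$ group embeds in a countable product of finite groups, hence in $L$. By the profinite Schur–Zassenhaus theorem it lifts to $\tilde L$. An inner automorphism in $\tilde L$ acts trivially on the centre-free group $\Gamma$, so it comes from the pro-$p$ group $P$. The lifted group therefore injects into $\operatorname{Out}(G)$. ∎

## 4. Obstructions

Identify $G$ with $\operatorname{Inn}(G)$. We use the profinite version of Brown's formula, due to Scheiderer [Sc]; see also [He, Sy].

> **Brown's formula.** Let $E$ be a profinite group of finite virtual cohomological $p$-dimension with no subgroup $(\mathbb Z/p)^2$. Suppose that its subgroups of order $p$ fall into finitely many conjugacy classes, represented by $T_1,\dots,T_r$. Then there is $\nu_0$ such that restriction
> $$H^\nu(E,M)\to\bigoplus_iH^\nu(N_E(T_i),M)$$
> is an isomorphism for all $\nu\ge\nu_0$ and all finite $p$-primary $E$-modules $M$.

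This applies to the preimage $E\subset\operatorname{Aut}(G)$ of a finite cyclic $p$-subgroup $S\subset\operatorname{Out}(G)$. Finite subgroups of $E$ inject into $S$, so they are cyclic. By the Hochschild–Serre sequence, $H^*(E,\mathbb F_p)$ is a finitely generated module over $H^*(S,\mathbb F_p)$, hence a finitely generated algebra. By Quillen [Q] (see also [He]), a profinite group with this property has finitely many conjugacy classes of elementary abelian $p$-subgroups.

### 4.1. Centralizers

**Lemma 4.1.** *An automorphism $\alpha\ne1$ of $G$ fixes no open subgroup of $P$ pointwise. Consequently $\operatorname{cd}_pC_G(\alpha)\le1$.*

*Proof.* Suppose that $\alpha$ fixes an open subgroup $P_0\subset P$ pointwise. For $g\in G$, the element $z=g^{-1}\alpha(g)$ centralizes $P_0\cap g^{-1}P_0g$. So it centralizes $P\cap G_K$ for every sufficiently large finite Galois extension $K/k$. By class field theory, $z$ fixes the principal units of $K$, hence all of $K$. Thus $z=1$ and $\alpha=1$.

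For $\alpha\neq1$, it follows that $p^\infty$ divides $[G:C_G(\alpha)]$. ∎

In particular, $\operatorname{Aut}(G)$ acts faithfully on every open characteristic subgroup of $G$.

Let $H\subset\operatorname{Aut}(G)$ be finite, and put $E=G\rtimes H$. Since $H$ preserves $\chi$, we can extend the $G$-module $\mu_p$ to $E$ by letting $H$ act through any character $\theta\colon H\to\mathbb F_p^\times$. Choose the unique $\theta$ for which $H$ acts trivially on $H^2(G,\mu_p)$, and call the resulting $E$-module $\Omega$.

For $U\subset G$ open and characteristic, put $\Omega_U=\Omega\otimes\mathbb F_p[G/U]$, where $E$ acts on $G/U=E/UH$. These modules form an inverse system, with $\Omega_G=\Omega$.

**Lemma 4.2.** *There is a class $\omega\in H^2(E,\Omega)$, compatible with passage to subgroups of $H$, that restricts to a generator of $H^2(G,\Omega)$. For each $\nu$ and all sufficiently small $U$, the image of $H^\nu(E,\Omega_U)\to H^\nu(E,\Omega)$ is $\omega\cup H^{\nu-2}(H,\mathbb F_p)$.*

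*Proof.* By Shapiro's lemma and duality, $\varprojlim_UH^j(G,\Omega_U)$ is dual to $\varinjlim_UH^{2-j}(U,\mathbb F_p)$. So it vanishes for $j\ne2$, and for $j=2$ it maps isomorphically to $H^2(G,\Omega)=\mathbb F_p$.

The Hochschild–Serre spectral sequences for the $\Omega_U$ consist of finite groups, so we may take their inverse limit. It follows that $\varprojlim_UH^*(E,\Omega_U)$ is free over $H^*(H,\mathbb F_p)$ on the unique class of degree $2$ mapping to $1\in H^2(G,\Omega)$. Let $\omega$ be the image of this class. By finiteness, the images in the statement stabilize to the image of the inverse limit. ∎

**Proposition 4.3.** *Let $T\subset\operatorname{Aut}(G)$ have order $p$, and let $Z=C_G(T)$.*

1. *If $p=2$, then $h^1(Z,\mathbb F_2)\le1$.*
2. *If $p$ is odd, then $Z$ has order prime to $p$. If also $\mu_p\subset k$, then $\omega|_T\ne0$.*

*Proof.* Take $H=T$. Then $T$ acts trivially on $\Omega$, and $N_E(T)=T\times Z$. Put $c=\operatorname{cd}_pZ\le1$.

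For $\nu\ge\nu_0$, Brown's formula shows that $H^\nu(E,\Omega_U)\to H^\nu(T\times Z,\Omega_U)$ is onto. The $(T\times Z)$-submodule $\Omega'_U=\Omega\otimes\mathbb F_p[ZU/U]$ of $\Omega_U$ has trivial $T$-action. The map $H^c(Z,\Omega'_U)\to H^c(Z,\Omega)$ is onto, since $H^c(Z,-)$ is right exact. The Künneth formula and Lemma 4.2 now give
$$H^{\nu-c}(T,\mathbb F_p)\otimes H^c(Z,\Omega)\ \subset\ \omega|_{T\times Z}\cup H^{\nu-2}(T,\mathbb F_p).\tag{4.1}$$
The right side has dimension at most one. This proves (1).

Let $p$ be odd, and suppose that $c=1$. Take $\nu$ odd. Products of odd-degree classes of $T$ vanish, so the right side of (4.1) has zero component in $H^{\nu-1}(T,\mathbb F_p)\otimes H^1(Z,\Omega)$. Hence $H^1(Z,\Omega)=0$.

The same argument applies with $G$ replaced by any open characteristic subgroup $U$. It gives $H^1(Z\cap U,\mathbb F_p)=0$ for all small $U$. Every finite $\mathbb F_p[Z]$-module is a quotient of a sum of modules $\mathbb F_p[Z/(Z\cap U)]$. By Shapiro's lemma and right exactness, $H^1(Z,-)$ vanishes on all such modules. This contradicts $c=1$.

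Thus $c=0$, so $Z$ has order prime to $p$. If $\mu_p\subset k$, the left side of (4.1) is nonzero. Hence $\omega|_{T\times Z}\neq 0$, and so $\omega|_T\ne0$. ∎

### 4.2. A Riemann–Hurwitz formula

Let $S\subset\operatorname{Out}(G)$ be a nontrivial finite cyclic $p$-group with preimage $E$. Let $T_1,\dots,T_r$ be as in Brown's formula, where $r=0$ is allowed. Put
$$D_i=N_E(T_i),\qquad Z_i=D_i\cap G=C_G(T_i),\qquad S_i=D_i/Z_i\subset S.$$
Each $S_i$ is nontrivial.

**Proposition 4.4.** *In the ring of virtual $\mathbb Q_p$-representations of $S$, there is an identity*
$$1-[H^1(G,\mathbb Q_p)]-\sum_{i=1}^r\operatorname{Ind}_{S_i}^S\big(1-[H^1(Z_i,\mathbb Q_p)]\big)=b\,[\mathbb Q_p[S]]\tag{4.2}$$
*for some integer $b$.*

*Proof.* Take cohomology of $E$ relative to the $D_i$. For a finite $S$-module $M$, the groups $H^j_c(E,M)$ are finite by Lemma 4.1 and Proposition 4.3. They vanish for $j>\nu_0$ by Brown's formula. Their Euler characteristic, computed with lengths, is additive in $M$. Since $\mathbb F_p$ is the only simple $S$-module, it equals $b\cdot\operatorname{length}(M)$ for a fixed integer $b$.

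For a $\mathbb Z_p[S]$-lattice $\Lambda$, the groups $H_c^j(E,\Lambda)=\varprojlim_s H_c^j(E,\Lambda/p^s)$ are finitely generated over $\mathbb Z_p$. The alternating sum of their ranks is the Euler characteristic of $\Lambda/p$, namely $b\operatorname{rank}\Lambda$.

Rationally, $G$ and the $Z_i$ have no cohomology above degree one. So if $\psi$ denotes the left side of (4.2), the same alternating sum equals $\dim_{\mathbb Q_p}(\psi\otimes\Lambda)^S$. As $\Lambda$ is arbitrary, (4.2) follows. ∎

**Proof of Theorem B.** Let $g\in\operatorname{Out}(G)$ have $p$-power order, with $g\neq1$. Evaluate the characters in (4.2) at $g$, with $S=\langle g\rangle$:
$$1-\operatorname{tr}(g\mid H^1(G,\mathbb Q_p))=\sum_{S_i=S}\big(1-\operatorname{tr}(g\mid H^1(Z_i,\mathbb Q_p))\big).$$
By Proposition 4.3, each trace on the right is $0$ or $\pm1$. Hence $\operatorname{tr}(g\mid H^1(G,\mathbb Q_p))\le1$.

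The space $H^1(G,\mathbb Q_p)$ has dimension $d+1$. It contains two independent $\operatorname{Out}(G)$-invariant vectors, the unramified character and $\log\chi$. For a finite $p$-subgroup $\Sigma\subset\operatorname{Out}(G)$, averaging traces gives
$$2\le\frac{(d+1)+(|\Sigma|-1)}{|\Sigma|}.$$
Thus $|\Sigma|\le d$. ∎

### 4.3. Necessity in Theorem C

Let $p$ be odd, let $H\subset\operatorname{Aut}(G)$ be finite, and let $S$ be a Sylow $p$-subgroup, of order $p^n>1$.

*Condition (1).* For this part we may replace $k$ by $k(\mu_p)$, by Lemma 4.1. Then $\omega|_H$ restricts nontrivially to every subgroup of order $p$.

Since $p$ is odd, the $p$-th power map of a central extension of $(\mathbb Z/p)^2$ by $\mathbb Z/p$ induces a homomorphism $(\mathbb Z/p)^2\to\mathbb Z/p$. The extension splits over any line in its kernel. So $H$ contains no $(\mathbb Z/p)^2$, and $S$ is cyclic.

Let $T\subset S$ have order $p$. The group $N_H(S)$ fixes the nonzero class $\omega|_T\in H^2(T,\Omega)\cong\operatorname{Hom}(T,\Omega)$, so it acts on $T$ through $\theta$. Since $N_H(S)/C_H(S)$ has order prime to $p$, it acts on $S$ through the Teichmüller lift of $\theta$. By Burnside's transfer theorem, $\ker\theta$ has a normal $p$-complement $N$. Then $H/N\cong S\rtimes\theta(H)\subset A_n$ and $N=O_{p'}(H)$.

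*Condition (2).* Return to the original $k$, and apply (4.2) to $E=G\rtimes S$. Here all $H^1(Z_i,\mathbb Q_p)$ vanish. Write $\dim_{\mathbb Q_p} H^1(G,\mathbb Q_p)^S=a+1$, so that $a\ge1$, and write $[S:S_i]=p^{j_i}$. Taking invariants in (4.2) gives $b=-a-r$. Taking dimensions then gives (RH). We may take $T_1=T$, so $S\subset D_1$ and $j_1=0$.

Suppose finally that $\mu_p\subset k$ and that $j_i>0$ for all $i>1$. Identify $\Omega$ with $\mathbb F_p$. Choose a nonzero $w\in H^\nu(S,\mathbb F_p)$ with $\nu$ large and odd. It restricts to zero on every proper subgroup of $S$. Consider
$$x=\big(\omega-\inf(\omega|_S)\big)\cup\inf(w)\in H^{\nu+2}(E,\mathbb F_p).$$
The second factor vanishes on $D_i$ for $i>1$. The first vanishes on $D_1=Z_1\rtimes S$, because $Z_1$ has order prime to $p$. So $x=0$ by Brown's formula. But the edge map $H^{\nu+2}(E,\mathbb F_p)\to H^\nu(S,H^2(G,\mathbb F_p))$ sends $x$ to a nonzero multiple of $w$. This contradiction shows that at least two of the $j_i$ vanish. ∎

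## 5. Recognizing G

From now on $p$ is odd. Consider the following conditions on a group $X$ over $B$ with a trace $t$. They are to hold for every simple $W$.

- **(R1)** The pairing $H^1(X,W)\times H^1(X,W^*)\to\mathbb Q_p/\mathbb Z_p$ is perfect, and $h^1(X,W)=d\dim W+h^0(W)+h^0(W^*)$.
- **(R2)** The pairing $H^2(X,W)\times H^0(X,W^*)\to\mathbb Q_p/\mathbb Z_p$ has trivial left kernel.
- **(R3)** If $W\cong W^*$, then $H^1(X,W)$ has a totally isotropic $F_W$-subspace of half its dimension.

**Lemma 5.1.** *The pair $(G,\operatorname{inv})$ satisfies (R1)–(R3).*

*Proof.* Only (R3) needs proof; compare [K, JW]. For trivial $W$ the form is alternating, so the claim is clear. Let $W$ be nontrivial. Choose a finite tame Galois extension $K/k$, with group $\Phi$, that contains $\mu_p$ and splits $W$.

Put $c=pe_K/(p-1)$, where $e_K$ is the absolute ramification index. Let $\bar U_i$ be the image of the $i$-th unit group in $K^\times/K^{\times p}$. We use these classical facts [D]:

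- For $0<i<c$, the quotient $\bar U_i/\bar U_{i+1}$ is $\mathfrak m_K^i/\mathfrak m_K^{i+1}$ if $p\nmid i$, and is zero if $p\mid i$.
- $\bar U_c$ is the line corresponding to the unramified extension of degree $p$.
- $\bar U_i^\perp=\bar U_{c+1-i}$ for the Hilbert symbol.

It follows that $\bar U_{\lceil c/2\rceil}$ is its own annihilator; for even $c$, use $p\mid c/2$. Let $J\subset H^1(G_K,\mathbb F_p)$ be the corresponding $\Phi$-stable subspace. By tameness, each $\mathfrak m_K^i/\mathfrak m_K^{i+1}$ is projective over $\mathbb F_p[\Phi]$. So $J$ is filtered by projective modules and one trivial line. Since $W^\Phi=0$, we get $\hat H^0(\Phi,J\otimes W)=0$.

The subspace $J\otimes W$ of $H^1(G_K,W)$ is its own annihilator. By the projection formula, $L=\operatorname{cor}(J\otimes W)$ is a totally isotropic $F_W$-subspace of $H^1(G,W)$. If $y\perp L$, then $\operatorname{res}y\in(J\otimes W)^\Phi=\operatorname{res}L$. Restriction is injective because $H^1(\Phi,W)\subset H^1(B,W)=0$. So $y\in L$, and $L=L^\perp$. ∎

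**Proposition 5.2.** *If $(X,t)$ satisfies (R1)–(R3), then $X\cong G$.*

*Proof.* We first choose $F_W$-linear isomorphisms $\phi_W\colon H^1(X,W)\to H^1(G,W)$ that preserve the pairings and are the identity on $H^1(B,W)$. By Lemma 2.1, the last requirement concerns only $W=\mathbb F_p$.

If $W\not\cong W^*$, choose $\phi$ for one member of the pair $\{W,W^*\}$ and take the contragredient for the other. If $\mathbb F_p$ belongs to the pair, start with it.

If $W\cong W^*$, then $W$ has a nondegenerate equivariant form with values in $\mu_p$ that is symmetric or alternating. Taking adjoints gives an involution of $F_W$, possibly trivial. Each of the two pairings on $H^1$ is then the trace to $\mathbb F_p$ of a nondegenerate hermitian or skew-hermitian form over $F_W$. These forms have the same type and dimension, and both are hyperbolic by (R3). So they are isometric. For $W=\mathbb F_p$, the subspace $H^1(B,\mathbb F_p)$ is totally isotropic on both sides, since $H^2(B,\mu)=0$. By Witt's theorem we can take $\phi_W$ to be the identity on it.

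Choose a tight morphism $X\to Q$ as in (2.1). Transporting the chosen bases by the $\phi_W$ gives a tight morphism $G\to Q$. By Lemmas 2.1 and 2.3, the two induced traces on $Q$ agree. Proposition 3.1 gives a surjection $f\colon G\to X$ over $Q$ with $\operatorname{inv}\circ f^*=t$.

For simple $W$, the map $f^*$ is bijective on $H^1(-,W)$. It is injective on $H^2(-,W)$ by (R2). The five-term exact sequence gives $\operatorname{Hom}_G(\ker f,W)=0$ for all simple $W$. As $\ker f$ is pro-$p$, it is trivial. ∎

## 6. Sufficiency in Theorem C

Fix data satisfying condition (2), numbered so that $j_1=\dots=j_\varepsilon=0$. Write $A_n=S\rtimes C$, with $S=\mathbb Z/p^n$ and $C=\mu_{p-1}$.

By the Kaloujnine–Krasner theorem, a group satisfying condition (1) embeds in a regular wreath product $N_0\wr A_n$, where $N_0\ne1$ is finite of order prime to $p$. So we may assume
$$H=N_0\wr A_n=N\rtimes A_n,\qquad N=N_0^{A_n}.$$
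Every nontrivial normal subgroup of $H$ meets $N$ nontrivially, since $C_H(N)\subset N$.

We will build a group $\Pi$ that behaves like a surface with $r$ boundary components. Filling in the boundary with cone points will give a group $X\rtimes H$, and Proposition 5.2 will show that $X\cong G$.

### 6.1. Modules

Let $\theta\colon H\to C\subset\mathbb Z_p^\times$ be the projection, and let $\tilde B=B\times H$ act on $\mu$ through $\chi\theta$. For a finite $\tilde B$-module $M$, write $M^\dagger=\operatorname{Hom}(M,\mu)$ with this action. We regard $B$-modules as $\tilde B$-modules with trivial $H$-action, so $W^\dagger=W^*\otimes\theta$.

For a $B$-module $W$, let $W^\sharp=\operatorname{Map}(H,W)$, with $H$ acting by right translation. The map
$$\mu^\sharp\to\mu,\qquad\varphi\mapsto\sum_{h\in H}\theta(h)^{-1}\varphi(h)\tag{6.1}$$
is $\tilde B$-equivariant. For finite $W$, combining it with the pointwise pairing identifies $(W^*)^\sharp$ with $(W^\sharp)^\dagger$.

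Put $m=|H|$. Let $\mathcal N$ be the set of composition factors $M$ of $W_m^\sharp$ with $M^N=0$. Let $\mathcal E$ consist of $\mathcal N$ and all simple $B$-modules. Then $\mathcal E\cap\mathcal E^\dagger=\emptyset$, because $\theta$ is nontrivial modulo $p$ and $W_m\not\cong W_m^*$.

The composition factors of $W_m^\sharp$ are obtained by tensoring $W_m$ over $F_m$ with those of $F_m[H]$. Hence
$$u:=\sum_{M\in\mathcal N}[W_m^\sharp:M]\,[F_M:F_m]\le|H|=m.$$
For each $M\in\mathcal E$, choose a nonnegative multiple $b(M)$ of $\dim F_M$, subject to:

- $b(M)=p^n\dim F_M$ for $M\in\mathcal N$;
- $b(W_m)+b(W_m^*)=(am-u)\dim F_m$;
- $b(W)+b(W^*)=a\dim W$ for all other simple $B$-modules $W$;
- $b(\mathbb F_p)\ge1$.

This is possible. Indeed, if $W\cong W^*$, then $d\dim_{F_W}W$ is even by Lemma 5.1, and $a\equiv d\pmod2$ by (RH). The last requirement can be met because $a\ge1$.

Put $b(M^\dagger)=b(M)$ for $M\in\mathcal E$, and put $b=0$ on all remaining simple $\tilde B$-modules. For a simple $B$-module $W$, the composition factors of $W^\sharp$ with trivial $N$-action are the $W\otimes\theta^j$, for $j\in\mathbb Z/(p-1)$, each with multiplicity $p^n$. Since $b(W\otimes\theta)=b(W^*)$, our choices give
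$$\sum_M[W^\sharp:M]\,b(M)=ap^n\dim W.\tag{6.2}$$

### 6.2. Boundary groups

Choose a generator $s_i$ of $p^{j_i}S$ for each $i$. If $\mu_p\subset k$, arrange that $\sum s_i=0$. This can be done because then $j_1=j_2=0$, and every element of $\mathbb Z/p^n$ is a sum of two units.

Put $D_i=N\rtimes(\mathbb Z_p\rtimes C)$, where $\mathbb Z_p\rtimes C$ acts on $N$ through the map to $A_n$ given by $1\mapsto s_i$ and the identity on $C$. The natural map $D_i\to H$ has kernel $I_i\cong\mathbb Z_p$. Its image $\bar D_i$ has index $p^{j_i}$, so $\bar D_1=H$. We let $D_i$ act on $\tilde B$-modules through $H\subset\tilde B$.

Fix an isomorphism of groups $\mu\cong\mathbb Q_p/\mathbb Z_p$. Evaluation at $1\in\mathbb Z_p$ gives isomorphisms $t_i\colon H^1(D_i,\mu)\to\mathbb Q_p/\mathbb Z_p$.

We have $\operatorname{cd}_pD_i=1$. For finite $M$, evaluation at $1$ identifies $H^1(D_i,M)$ with the $\theta$-eigenspace of $C$ on the coinvariants $M_{N\rtimes\mathbb Z_p}$. Thus $t_i$ gives a perfect pairing
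$$H^0(D_i,M^\dagger)\times H^1(D_i,M)\to\mathbb Q_p/\mathbb Z_p.\tag{6.3}$$
For simple $M$, the group $H^0(D_i,M)$ is $M$ if $H$ acts trivially, and is zero otherwise. So $h^1(D_i,M)=\dim M$ if $M$ has the form $W\otimes\theta$ for a $B$-module $W$, and $h^1(D_i,M)=0$ otherwise.

A *pair* will mean the following data:

- a group $Y$ over $\tilde B$, defined as in §2.1;
- lifts $\iota_i\colon D_i\to Y$ of the maps $D_i\to H\subset\tilde B$;
- a homomorphism $t\colon H^2_c(Y,\mu)\to\mathbb Q_p/\mathbb Z_p$ with $t\partial_i=t_i$ for all $i$.

An *extension* of a pair is a surjection $Y'\to Y$ from another pair, compatible with all these data. The limit of a countable tower of extensions is again a pair.

**Lemma 6.1.** *Let $Y$ be a pair and $M$ a simple module.*

1. *For every $\alpha\in H^2(Y,M)$, the corresponding group extension can be made an extension of pairs.*
2. *Let $\lambda\colon H^1_c(Y,M)\to\mathbb Q_p/\mathbb Z_p$ be a homomorphism. Then $Y'=M^\dagger\rtimes Y$ can be made an extension of $Y$ with $t'(y\cup v)=\lambda(y)$ for all $y\in H^1_c(Y,M)$. Here $v\in H^1(Y',M^\dagger)$ is the class of the projection.*

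*Proof.* Let $Y'$ be an extension of $Y$ by a finite module $V$, equipped with lifts of the $\iota_i$, and let $\alpha_c\in H^2_c(Y,V)$ be its class. If an extension of $Y$ by $\mu$, with its lifts, becomes trivial on $Y'$, then it receives a map from $Y'$ over $Y$ respecting the lifts. It is therefore a pushout of $Y'$. So the kernel of $H^2_c(Y,\mu)\to H^2_c(Y',\mu)$ consists of the classes $\varphi_*\alpha_c$, with $\varphi\in H^0(Y,V^\dagger)$.

If $t$ kills these classes, it descends to the image $J$ of this map. Since $\mathbb Q_p/\mathbb Z_p$ is divisible, it then extends to $H^2_c(Y',\mu)$.

(1) As $H^2(D_i,M)=0$, the class $\alpha$ lifts to some $\alpha_c$. By (6.3), we can change $\alpha_c$ by an element of $\partial_1H^1(D_1,M)$ so that $t(\varphi_*\alpha_c)=0$ for all $\varphi$.

(2) By (6.3), choose cocycles $z_i\colon D_i\to M^\dagger$ with $t_i(x\cup z_i)=\lambda(\partial_ix)$ for all $x\in H^0(D_i,M)$. Use the lifts $(z_i,\iota_i)$. Then $\alpha_c=\pm\sum\partial_iz_i$. For $\varphi\in H^0(Y,M)$ we get
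$$t(\varphi_*\alpha_c)=\pm\lambda\Big(\sum\partial_i\varphi\Big)=0.$$
So $t$ descends to $J$.

Suppose that $y\cup v\in J$. Then $\bar y=\pm\rho(\bar y\cup v)=0$ by §2.2, so $y=\sum\partial_ix_i$ for some $x_i\in H^0(D_i,M)$. Hence $y\cup v=\sum\partial_i(x_i\cup z_i)$, on which $t$ takes the value $\lambda(y)$. The prescription $t'(y\cup v)=\lambda(y)$ is therefore consistent with $t$ on $J$. Extend it to all of $H^2_c(Y',\mu)$. ∎

### 6.3. A pair satisfying duality

Write $H^1_!$ for the image of $H^1_c$ in $H^1$, and $h^1_!$ for its dimension.

**Proposition 6.2.** *There is a pair $\Pi$ with $\operatorname{cd}_p\Pi\le1$ such that the pairings*
$$H^j_c(\Pi,M)\times H^{2-j}(\Pi,M^\dagger)\to\mathbb Q_p/\mathbb Z_p\tag{6.4}$$
*are perfect for all finite $\tilde B$-modules $M$. Moreover, for simple $M$,*
$$h^1_!(\Pi,M)=b(M)+h^0(M)+h^0(M^\dagger).\tag{6.5}$$

*Proof. Step 1: an initial pair.* The quotient of $\tilde B$ by the normal pro-$p'$ subgroup $\Delta\times N$ is $\mathbb Z_p^2\times A_n$. So, for simple $M$, the dimension $h^1(\tilde B,M)$ is $2$ if $M=\mathbb F_p$, is $1$ if $M=\mathbb F_p\otimes\theta$, and is $0$ otherwise.

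Since $b(\mathbb F_p)\ge1$, there is a product $V$ of modules from $\mathcal E$ such that $Y_0=V\rtimes\tilde B$ satisfies
$$h^1(Y_0,M)=b(M)+h^0(M)\quad\text{for all }M\in\mathcal E.$$
Let $\iota_i$ be the composite $D_i\to H\subset Y_0$.

A class in $H^1(Y_0,\mu)$ restricts to a homomorphism $y\colon S\to\mu$. Its values lie in $\mu^B$, since $B$ centralizes $S$. Either $\mu^B=0$ or $\sum s_i=0$, so $\sum y(s_i)=0$ in both cases. Thus $\sum t_i$ vanishes on the image of $H^1(Y_0,\mu)$ in $\bigoplus H^1(D_i,\mu)$. It therefore extends to $H^2_c(Y_0,\mu)$, making $Y_0$ a pair.

*Step 2: duality in degree one.* Let $M\in\mathcal E$. The group $H^1(Y_0,M^\dagger)=H^1(\tilde B,M^\dagger)$ injects into $H^1(D_1,M^\dagger)$. By (6.3), the $F_M$-linear map
$$H^1(Y_0,M^\dagger)\to\operatorname{Hom}(H^1_c(Y_0,M),\mathbb Q_p/\mathbb Z_p)$$
is injective. Its target is finite.

If this map is not surjective, apply Lemma 6.1(2) to some $\lambda$ outside its image. This adds one $F_M$-dimension to $H^1(-,M^\dagger)$ and keeps the map injective. It changes neither $H^1$ nor $H^1_c$ for any other simple module, and in particular not for $M$. Repeating this for all $M\in\mathcal E$ gives a countable tower. Its limit $Y_1$ satisfies (6.4) for $j=1$ and $M\in\mathcal E$.

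For $M\in\mathcal E$ we have $H^1(D_i,M)=H^0(D_i,M^\dagger)=0$. Hence
$$H^1(Y_1,M)=H^1_c(Y_1,M)\Big/\sum\partial_iH^0(D_i,M).$$
By (6.3), the annihilator of $\sum\partial_iH^0(D_i,M)$ in $H^1(Y_1,M^\dagger)$ is $H^1_c(Y_1,M^\dagger)$. Anticommutativity of the cup product now gives degree-one duality for $M^\dagger$. It also follows that (6.5) holds for $M$ and $M^\dagger$.

For simple modules outside $\mathcal E\cup\mathcal E^\dagger$, all the groups involved vanish. So $Y_1$ satisfies degree-one duality and (6.5) for every simple module.

*Step 3: killing $H^2$.* By the five-term sequence, a nonsplit extension with simple kernel does not change $H^1$ of any simple module. By the five lemma it does not change $H^1_c$ either.

Apply Lemma 6.1(1) repeatedly to nonzero classes $\alpha$. At each stage there are only countably many choices of $(M,\alpha)$, so a diagonal enumeration gives a tower over $Y_1$ in which every class eventually dies. Its limit $\Pi$ has $H^2(\Pi,M)=0$ for all simple $M$. Hence $\operatorname{cd}_p\Pi\le1$, and the conclusions of Step 2 persist.

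We have $H^j_c(\Pi,-)=0$ for $j\ne1,2$. For simple $M$, the group $H^2_c(\Pi,M)$ is the cokernel of $H^1(\Pi,M)\to\bigoplus H^1(D_i,M)$. By (6.3) and degree-one duality, its dual is
$$\ker\Big(\bigoplus H^0(D_i,M^\dagger)\to H^1_c(\Pi,M^\dagger)\Big)=H^0(\Pi,M^\dagger).$$
This proves (6.4) for simple $M$. The general case follows by induction on length and the five lemma. ∎

By (6.3) and (6.4), the groups $H^1_!(\Pi,M)$ and $H^1_!(\Pi,M^\dagger)$ are in perfect duality for every finite $M$.

For finite modules killed by $p$, the function $e(M)=h^1(\Pi,M)-h^0(\Pi,M)$ is additive. The long exact sequence and (6.4) give
$$h^1_!(\Pi,M)-h^0(M)-h^0(M^\dagger)=e(M)-\sum_ih^1(D_i,M).$$
In particular, $e(M)=b(M)+\sum_ih^1(D_i,M)$ for simple $M$.

Let $W$ be a simple $B$-module. Summing over composition factors and using (6.2), we find $e(W^\sharp)=(a+r)p^n\dim W$. Shapiro's lemma for $I_i\subset D_i$ gives $h^1(D_i,W^\sharp)=p^{j_i}\dim W$. By (RH), therefore,
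$$h^1_!(\Pi,W^\sharp)=d\dim W+h^0(W)+h^0(W^*).\tag{6.6}$$

### 6.4. Filling in the boundary

Let $E$ be the quotient of $\Pi$ by the closed normal subgroup generated by the $\iota_i(I_i)$. It is a group over $\tilde B$, and it comes with maps $\bar D_i\to E$. Put $X=\ker(E\to H)$, which is a group over $B$. Since $\bar D_1=H$, we have $E=X\rtimes H$.

Take cohomology of $E$ relative to the $\bar D_i$. Let $W$ be a $B$-module. Then $W^\sharp$ has no cohomology in positive degrees on any $\bar D_i$. Shapiro's lemma and inflation–restriction give
$$H^1(X,W)=H^1(E,W^\sharp)=H^1_!(\Pi,W^\sharp),\tag{6.7}$$
$$H^2(X,W)=H^2(E,W^\sharp)=H^2_c(E,W^\sharp)\hookrightarrow H^2_c(\Pi,W^\sharp).\tag{6.8}$$
For (6.7), note that a class on $\Pi$ comes from $E$ exactly when it vanishes on all the $I_i$, and that this is equivalent to vanishing on all the $D_i$. For the injectivity in (6.8), note that a splitting over $\Pi$ compatible with the boundary lifts kills the $\iota_i(I_i)$, and so descends to $E$.

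Define a trace on $X$ by composing (6.8) for $W=\mu$ with the map induced by (6.1) and the trace of $\Pi$. Shapiro's isomorphism respects cup products, so the pairings on $X$ are those induced from $\Pi$. Condition (R1) follows from (6.6), (6.7) and the duality on $H^1_!$. Condition (R2) follows from (6.4) and (6.8).

For (R3), let $W\cong W^*$ be simple. Left translation by $-1\in C\subset H$ is an involution of $W^\sharp$ commuting with $\tilde B$ and $F_W$. By (6.1), it multiplies the pairing on $W^\sharp$ by $-1$. Its two eigenspaces on $H^1_!(\Pi,W^\sharp)$ are thus complementary totally isotropic $F_W$-subspaces. Each has half the dimension, so (R3) holds.

By Proposition 5.2, $X\cong G$.

It remains to show that $H$ acts faithfully on $X$. Otherwise the kernel of the action meets $N$ in a nontrivial subgroup $N'$. This subgroup is normal in $E$ and has order prime to $p$. It acts nontrivially on $W_m^\sharp$, so some $M\in\mathcal N$ has $M^{N'}=0$. Then $H^1(E,M)=0$. But $H^1(E,M)$ contains $H^1_!(\Pi,M)$, which has dimension $b(M)>0$. This is a contradiction.

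Hence $H$ embeds in $\operatorname{Aut}(G)$, which completes the proof of Theorem C. ∎

## References

- [D] C. S. Dalawat, *Local discriminants, kummerian extensions, and elliptic curves*, arXiv:0711.3878; *Reciprocity and orthogonality*, arXiv:1609.01160.
- [He] H.-W. Henn, *Centralizers of elementary abelian p-subgroups and mod-p cohomology of profinite groups*, Duke Math. J. 91 (1998).
- [Ho] Y. Hoshi, *Topics in the anabelian geometry of mixed-characteristic local fields*, Hiroshima Math. J. 49 (2019).
- [JW] U. Jannsen and K. Wingberg, *Die Struktur der absoluten Galoisgruppe p-adischer Zahlkörper*, Invent. Math. 70 (1982).
- [K] H. Koch, *The Galois group of a p-closed extension of a local field*, Soviet Math. Dokl. 19 (1978).
- [N1] Y. Nishio, *Finite subgroups of outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields*, arXiv:2609.19696.
- [N2] Y. Nishio, *On the outer automorphism groups of the absolute Galois groups of 2-adic local fields*, arXiv:2512.05095.
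- [NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.
- [Q] D. Quillen, *The spectrum of an equivariant cohomology ring II*, Ann. of Math. 94 (1971).
- [Sc] C. Scheiderer, *Farrell cohomology and Brown theorems for profinite groups*, Manuscripta Math. 91 (1996), 247–281.
- [SW] W. Sawin and M. M. Wood, *Finite quotients of 3-manifold groups*, Invent. Math. 237 (2024).
- [Sy] P. Symonds, *Permutation complexes for profinite groups*, Comment. Math. Helv. 82 (2007), 1–37.
- [W] K. Wingberg, *Der Eindeutigkeitssatz für Demuškinformationen*, Invent. Math. 70 (1982).
- [Wi] G. Wilkes, *Relative cohomology theory for profinite groups*, J. Pure Appl. Algebra 223 (2019).
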